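\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{A Short Proof of Global Regularity for the 2D Generalized MHD Equations with Magnetic Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the two-dimensional inviscid MHD equations with magnetic diffusion $\Lambda^{2\beta}b$, $\beta>1$, have a unique global solution for all data in $H^\rho$, $\rho>2$. A single Gronwall argument leads from the energy inequality to the $L^\infty$ bound for the vorticity. The equation for the current and the $H^1$ estimate are not used.
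\end{abstract}

\section{Introduction}

The generalized magnetohydrodynamic (MHD) equations for a velocity $u$, a magnetic field $b$ and a pressure $p$ on $\R^2\times(0,\infty)$ are
\begin{equation}\label{gmhd}
\left\{
\begin{aligned}
&u_t+u\cdot\nabla u+\nabla p+\nu\Lambda^{2\alpha}u=b\cdot\nabla b,\\
&b_t+u\cdot\nabla b+\kappa\Lambda^{2\beta}b=b\cdot\nabla u,\\
&\nabla\cdot u=\nabla\cdot b=0,\\
&(u,b)|_{t=0}=(u_0,b_0).
\end{aligned}
\right.
\end{equation}
The parameters $\nu,\kappa,\alpha,\beta$ are nonnegative, and $\Lambda$ is the Fourier multiplier with symbol $|\xi|$. With $\nabla^\perp=(-\partial_2,\partial_1)$, the vorticity is $\omega=\nabla^\perp\cdot u$ and the current is $j=\nabla^\perp\cdot b$. We study the case $\nu=0$, $\kappa>0$. Replacing $(u,b)$ by $\kappa^{-1}(u,b)(x,t/\kappa)$, we assume from now on that $\kappa=1$.

In this case Tran, Yu and Zhai \cite{TYZ} proved global regularity for $\beta>2$, and the range $\beta>\frac32$ was reached in \cite{JZ1,Ya,YB}. Jiu and Zhao \cite{JZ2} and, independently, Cao, Wu and Yuan \cite{CWY} then treated every $\beta>1$. Later Ag\'elas \cite{Ag} and Ye \cite{Ye} allowed diffusion that is only logarithmically stronger than the Laplacian. As far as we know, the case $\beta=1$ is open.

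The difficulty is to bound $\omega$ in $L^\infty$. The proofs in \cite{CWY,JZ2,Ye} first derive an $H^1$ estimate from the coupled equations for $\omega$ and $j$, and then improve it in stages. Cao, Wu and Yuan iterate between Lebesgue and Besov bounds. Jiu and Zhao estimate in turn $\Lambda^{\beta-1}j$ in $L^2$, then $\nabla b$ and $\omega$ in $L^q$, and then $\nabla\Lambda^\delta j$ in $L^q$ for a small $\delta>0$. Ye's proof is the most direct one known to us. After the $H^1$ estimate it bounds $b$ in $L^\infty_tL^\infty_x$, then $j$ in $L^2_tL^\infty_x$, and finally $\omega$ and $\nabla j$ together.

Our purpose is to show that all of these intermediate stages, including the $H^1$ estimate, can be omitted. The point is the inequality
\[
\|b\cdot\nabla u-u\cdot\nabla b\|_{L^q}
\le \varepsilon\|\nabla^2b\|_{L^q}
+C\big(1+\varepsilon^{-1}\|u\|_{L^2}\big)\|b\|_{L^\infty}\|\omega\|_{L^q}.
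\]
The diffusion absorbs the first term on the right. The second is linear in $\|\omega\|_{L^q}$, and the energy inequality alone makes its coefficient square integrable in time, because $H^\beta\subset L^\infty$. As a result, $Y(t)=\int_0^t\|\nabla^2b\|_{L^q\cap L^\infty}^2\dd s$ satisfies a linear Gronwall inequality when $q$ is large, and $Y$ controls $\|\omega\|_{L^\infty}$.

Several ingredients come from earlier work. Combining Duhamel's formula for $b$ with the $L^q$ estimate for $\omega$ is the first step of \cite{JZ2}, which builds on Fan et al.\ \cite{F}. Ye \cite{Ye} closes a Gronwall argument at the $L^\infty$ level, interpolates $u$ between the energy and the vorticity, and bounds the kernel in $L^1$ through the $H^2$ norm of its symbol. We use these three ideas as well. The passage from bounded vorticity to $H^\rho$ is the argument of Beale, Kato and Majda \cite{BKM} (see \cite{CKS} for MHD). We include it, together with the usual vanishing viscosity construction, so that no theorem about the MHD equations has to be quoted.

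We prove the following statement.

\begin{theorem}\label{main}
Suppose that $\nu=0$, $\beta>1$ and $\rho>2$, and that $u_0,b_0\in H^\rho(\R^2)$ are divergence free. For every $T>0$ there is exactly one solution of \eqref{gmhd} such that
\begin{equation}\label{class}
(u,b)\in L^\infty(0,T;H^\rho(\R^2)),\qquad b\in L^2(0,T;H^{\rho+\beta}(\R^2)).
\end{equation}
\end{theorem}

As usual, the pressure is eliminated by the Leray projection $\mathbb P$.

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{JZ2}, which assumes $\rho>\max\{2,\beta\}$. The range $\rho>2$ already appears in \cite{Ye}, so our contribution is the proof. We do not treat the logarithmic operators of \cite{Ag,Ye}.
\end{remark}

\section{Preliminaries}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, and $\|g\|_{H^s}=\|J^sg\|_2$ with $J=(1-\Delta)^{1/2}$. Since $\beta>1$, we can fix $q$ such that
\begin{equation}\label{q}
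2<q<\infty,\qquad 1+\frac1q<\beta .
\end{equation}
Let $X=L^q\cap L^\infty$, with $\|g\|_X=\|g\|_q+\|g\|_\infty$. Then $H^{\rho-1}\subset X$, and $\|g\|_r\le\|g\|_X$ for all $r\ge q$.

We begin with the linear problem $v_t+\Lambda^{2\beta}v=f$, $v(0)=v_0$. Its solution is
\begin{equation}\label{duhamel}
v(t)=K_t*v_0+\int_0^tK_{t-s}*f(s)\dd s,\qquad
K_t(x)=t^{-\frac1\beta}h\big(t^{-\frac1{2\beta}}x\big),
\end{equation}
where $\widehat h(\xi)=e^{-|\xi|^{2\beta}}$.

\begin{lemma}\label{linear}
There is $C=C(\beta,q,T)$ such that, for $0<t\le T$,
\[
\int_0^t\|\nabla^2v\|_X^2\dd s\le C\|\nabla v_0\|_X^2+C\int_0^t\|f\|_q^2\dd s .
\]
\end{lemma}

\begin{proof}
The function $|\xi|^{2\beta}$ is $C^2$, so $\xi^\gamma e^{-|\xi|^{2\beta}}\in L^1\cap H^2$ for every multi-index $\gamma$. Hence $\partial^\gamma h\in L^\infty$ and $(1+|x|^2)\partial^\gamma h\in L^2$, and the Cauchy--Schwarz inequality gives $\partial^\gamma h\in L^1$. By scaling, with $q'=q/(q-1)$,
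\[
\|\nabla K_t\|_1=Ct^{-\frac1{2\beta}},\qquad
k(t):=\|\nabla^2K_t\|_1+\|\nabla^2K_t\|_{q'}\le Ct^{-\frac1\beta(1+\frac1q)}
\quad(0<t\le T).
\]
Young's convolution inequality in space yields
\[
\|\nabla^2v(t)\|_X\le Ct^{-\frac1{2\beta}}\|\nabla v_0\|_X+\int_0^tk(t-s)\|f(s)\|_q\dd s .
\]
By \eqref{q}, $t^{-\frac1{2\beta}}\in L^2(0,T)$ and $k\in L^1(0,T)$. Young's convolution inequality in time finishes the proof.
\end{proof}

Next we prove the inequality announced in the introduction.

\begin{lemma}\label{product}
There is $C=C(q)$ such that, for all $\varepsilon>0$ and all $u,b\in H^3$ with $\nabla\cdot u=0$,
\[
\|b\cdot\nabla u-u\cdot\nabla b\|_q
\le\varepsilon\|\nabla^2b\|_q+C\big(1+\varepsilon^{-1}\|u\|_2\big)\|b\|_\infty\|\omega\|_q .
\]
\end{lemma}

\begin{proof}
We use two Gagliardo--Nirenberg inequalities \cite{Ni},
\[
\|u\|_{2q}^2\le C\|u\|_2\|\nabla u\|_q,\qquad
\|\nabla b\|_{2q}^2\le C\|b\|_\infty\|\nabla^2b\|_q .
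\]
The first follows from Sobolev's inequality $\|g\|_q\le C\|\nabla g\|_{2q/(q+2)}$ with $g=|u|^2$. For the second, an integration by parts gives $\|\nabla b\|_{2q}^{2q}\le C\|b\|_\infty\|\nabla^2b\|_q\|\nabla b\|_{2q}^{2q-2}$. Multiplying the two inequalities, we find
\[
\|u\cdot\nabla b\|_q
\le C\big(\|u\|_2\|b\|_\infty\|\nabla u\|_q\big)^{\frac12}\|\nabla^2b\|_q^{\frac12}
\le\varepsilon\|\nabla^2b\|_q+C\varepsilon^{-1}\|u\|_2\|b\|_\infty\|\nabla u\|_q .
\]
Add $\|b\cdot\nabla u\|_q\le\|b\|_\infty\|\nabla u\|_q$ and use the Calder\'on--Zygmund inequality $\|\nabla u\|_q\le C\|\omega\|_q$, that is, the $L^q$ boundedness of the Riesz transforms \cite{St}.
\end{proof}

Finally, we recall two classical inequalities for functions in $\bigcap_mH^m$ and $\rho>2$. The first is the commutator estimate of Kato and Ponce \cite{KP},
\begin{equation}\label{kp}
\|J^\rho(fg)-fJ^\rho g\|_2\le C\big(\|\nabla f\|_\infty\|g\|_{H^{\rho-1}}+\|f\|_{H^\rho}\|g\|_\infty\big).
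\end{equation}
The second is the logarithmic inequality of \cite{BKM}, in the form
\begin{equation}\label{log}
\|\nabla u\|_\infty\le C\big(1+\|u\|_2+\|\omega\|_\infty\log(e+\|u\|_{H^\rho})\big)
\qquad\text{if }\nabla\cdot u=0 .
\end{equation}
To check this form, note that $\Delta u=\nabla^\perp\omega$, so that
$\nabla u=\nabla e^{\Delta}u-\int_0^1\nabla\nabla^\perp e^{s\Delta}\omega\dd s$.
The first term is bounded by $C\|u\|_2$. Take $0<\delta<\min\{1,\rho-2\}$. Since $H^{\rho-1}\subset C^\delta$ and the kernel of $\nabla^2e^{s\Delta}$ has mean zero, the integrand is bounded by $Cs^{-1}\min\{\|\omega\|_\infty,\,s^{\delta/2}\|u\|_{H^\rho}\}$. Splitting the integral at $s=(e+\|u\|_{H^\rho})^{-2/\delta}$ gives \eqref{log}.

\section{The Proof of Theorem \ref{main}}

In order to compute with smooth functions, we first take $\alpha=1$ and $0<\nu\le1$ in \eqref{gmhd}. For $z=(u,b)$ the system then reads
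\[
z(t)=S(t)z_0+\int_0^tS(t-s)N(z(s))\dd s,
\]
where $S(t)=(e^{\nu t\Delta},e^{-t\Lambda^{2\beta}})$ and $N(z)=\big(\mathbb P(b\cdot\nabla b-u\cdot\nabla u),\,b\cdot\nabla u-u\cdot\nabla b\big)$. For $m>2$, $N$ is a bounded quadratic map from $H^m$ to $H^{m-1}$ that preserves the divergence-free condition. By Plancherel's theorem, $S(t)$ gains $\sigma$ derivatives with norm at most $C_{\nu,\sigma}t^{-\sigma/2}$ for $0<t\le1$. With $\sigma=1$, the contraction principle gives a maximal solution $z\in C([0,T_\nu);H^\rho)$, whose $H^\rho$ norm is unbounded if $T_\nu<\infty$. Repeated use of $\sigma=\frac32$ shows that $z\in C^1((0,T_\nu);H^m)$ for every $m$.

Fix $T>0$. In Steps 1 and 2 we take $0<t<\min\{T,T_\nu\}$. The constants $C$ depend only on $\beta,q,\rho,T$ and $\|z_0\|_{H^\rho}$, and not on $\nu$ or $t$. Step 1 is the main argument, and the other two steps are standard.

\medskip
\noindent\textbf{Step 1:} $\omega\in L^\infty(0,T;X)$ and $\nabla^2b\in L^2(0,T;X)$.

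Testing the equations with $u$ and $b$ gives
$\|z(t)\|_2^2+2\int_0^t\|\Lambda^\beta b\|_2^2\dd s\le\|z_0\|_2^2$.
Since $H^\beta\subset L^\infty$, it follows that
\begin{equation}\label{energy}
\|u(t)\|_2+\int_0^t\|b\|_\infty^2\dd s\le C .
\end{equation}
Set
\[
Y(t)=\int_0^t\|\nabla^2b\|_X^2\dd s .
\]
The field $b$ is given by \eqref{duhamel} with $f=b\cdot\nabla u-u\cdot\nabla b\in C([0,t];H^{\rho-1})$, so $Y(t)$ is finite by Lemma \ref{linear}.

The vorticity solves $\omega_t+u\cdot\nabla\omega-\nu\Delta\omega=b\cdot\nabla j$. Test this equation with $|\omega|^{r-2}\omega$, where $q\le r<\infty$. The transport term vanishes and the viscous term is nonnegative, so
\[
\|\omega(t)\|_r\le\|\omega_0\|_X+\int_0^t\|b\|_\infty\|\nabla j\|_X\dd s .
\]
Take $r=q$, and also let $r\to\infty$. The Cauchy--Schwarz inequality and \eqref{energy} give
\begin{equation}\label{omega}
\|\omega(t)\|_X^2\le C\big(1+Y(t)\big).
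\end{equation}
On the other hand, Lemmas \ref{linear} and \ref{product} and \eqref{energy} give, with $C$ independent of $\varepsilon$,
\[
Y(t)\le C+C\varepsilon^2Y(t)+C(1+\varepsilon^{-2})\int_0^t\|b\|_\infty^2\|\omega\|_q^2\dd s .
\]
Choose $\varepsilon$ with $C\varepsilon^2=\frac12$ and insert \eqref{omega}. Then
\[
Y(t)\le C+C\int_0^t\|b(s)\|_\infty^2\big(1+Y(s)\big)\dd s .
\]
By Gronwall's inequality, \eqref{energy} and \eqref{omega},
\begin{equation}\label{key}
\|\omega(t)\|_X^2+\int_0^t\|\nabla^2b\|_X^2\dd s\le C .
\end{equation}

\medskip
\noindent\textbf{Step 2:} $(u,b)\in L^\infty(0,T;H^\rho)$ and $b\in L^2(0,T;H^{\rho+\beta})$.

Let $E=e+\|u\|_{H^\rho}^2+\|b\|_{H^\rho}^2$. Apply $J^\rho$ to the two equations, test with $J^\rho u$ and $J^\rho b$, and add. Because $u$ and $b$ are divergence free,
\[
\int(u\cdot\nabla J^\rho z)\cdot J^\rho z\dd x=0,\qquad
\int\big[(b\cdot\nabla J^\rho b)\cdot J^\rho u+(b\cdot\nabla J^\rho u)\cdot J^\rho b\big]\dd x=0 .
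\]
The nonlinear terms therefore reduce to commutators, and \eqref{kp} gives
\[
E'+2\|\Lambda^\beta b\|_{H^\rho}^2\le C\big(\|\nabla u\|_\infty+\|\nabla b\|_\infty\big)E .
\]
By \eqref{log}, \eqref{energy} and \eqref{key}, we have $\|\nabla u\|_\infty\le C\log E$. By Taylor's formula, $\|\nabla b\|_\infty\le C(\|b\|_\infty+\|\nabla^2b\|_\infty)$. Thus
\begin{equation}\label{ode}
E'+2\|\Lambda^\beta b\|_{H^\rho}^2\le C\big(1+\|b\|_\infty+\|\nabla^2b\|_\infty\big)E\log E .
\end{equation}
The time integral of the factor in parentheses is at most $C$, by \eqref{energy} and \eqref{key}. Hence $\log\log E(t)\le C$, and integrating \eqref{ode} we obtain
\begin{equation}\label{high}
\|z(t)\|_{H^\rho}^2+\int_0^t\|b\|_{H^{\rho+\beta}}^2\dd s\le C .
\end{equation}
Since $T$ is arbitrary, $T_\nu=\infty$.

\medskip
\noindent\textbf{Step 3:} Uniqueness and the limit $\nu\to0$.

Let $z$ and $\tilde z$ be solutions in the class \eqref{class} with the same data and with viscosities $\nu,\tilde\nu\in[0,1]$. Their difference $(w,a)=z-\tilde z$ satisfies
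\begin{align*}
w_t+\mathbb P(u\cdot\nabla w-b\cdot\nabla a)
&=\mathbb P(a\cdot\nabla\tilde b-w\cdot\nabla\tilde u)+\nu\Delta u-\tilde\nu\Delta\tilde u,\\
a_t+u\cdot\nabla a-b\cdot\nabla w+\Lambda^{2\beta}a
&=a\cdot\nabla\tilde u-w\cdot\nabla\tilde b .
\end{align*}
Here $w_t\in L^\infty(0,T;L^2)$, $a\in L^2(0,T;H^\beta)$ and $a_t\in L^2(0,T;H^{-\beta})$, so we may test with $(w,a)$. The transport terms on the left cancel as in Step 2, which leaves
\begin{equation}\label{diff}
\frac{\mathrm d}{\mathrm dt}\|z-\tilde z\|_2^2
\le C\big(1+\|\nabla\tilde z\|_\infty\big)\|z-\tilde z\|_2^2+\|\nu\Delta u-\tilde\nu\Delta\tilde u\|_2^2 .
\end{equation}
Recall that $\|\nabla\tilde z\|_\infty\le C\|\tilde z\|_{H^\rho}$. For $\nu=\tilde\nu=0$, Gronwall's inequality gives uniqueness.

For the viscous solutions $z^\nu$ constructed above, \eqref{high} and \eqref{diff} give
\[
\sup_{0\le t\le T}\|z^\nu(t)-z^{\tilde\nu}(t)\|_2\le C(\nu+\tilde\nu).
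\]
Hence $z^\nu$ converges in $C([0,T];L^2)$ as $\nu\to0$. The limit belongs to the class \eqref{class}, by \eqref{high} and weak compactness. The nonlinear terms are divergences of products that converge in $C([0,T];L^1)$, so the limit solves \eqref{gmhd} with $\nu=0$ and data $(u_0,b_0)$. This proves Theorem \ref{main}. \qed

\end{document}
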